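\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Diffusion Limit for\\ Chaotic Skew Product Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melbourne and Stuart showed that a slow variable forced by a fast ergodic flow
converges to a diffusion with additive noise whenever the forcing satisfies the
weak invariance principle. We give a short, self-contained proof of their
theorem. The averaging error is controlled by a single inequality, obtained by
shifting time and averaging over the shift. There is no partition of the time
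interval and no localization of the slow variable.
\end{abstract}

\section{Introduction}

A fast chaotic flow can act on a slow variable like white noise. Melbourne and
Stuart~\cite{MS} proved this, without any mixing hypothesis, for the ordinary
differential equations (ODEs)
\begin{subequations}\label{eq:ode}
\begin{align}
\dot x_\eps&=\eps^{-1}f_0(y_\eps)+f(x_\eps,y_\eps),
 & x_\eps(0)&=\xi\in\R^d,\label{eq:slow}\\
\dot y_\eps&=\eps^{-2}g(y_\eps),
 & y_\eps(0)&=\eta\in\R^\ell.\label{eq:fast}
\end{align}
\end{subequations}
The only randomness is in $\eta$, which is drawn from an invariant measure $\mu$
of the fast flow. The limit is the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
X(t)=\xi+\int_0^tF(X(s))\,ds+\sqrt\Sigma\,W(t),
\qquad F(x)=\int f(x,y)\,d\mu(y),
\end{equation}
with $W$ a standard Brownian motion in $\R^d$. This note gives a simpler proof
of their result \cite[Theorem~1.1]{MS}, which reads as follows. The symbol
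$\to_w$ stands for convergence in distribution.

\begin{thm}[Melbourne--Stuart]\label{thm:main}
Under Assumptions~\ref{ass}, let $\xi\in\R^d$ and let $\eta$ have law $\mu$.
Almost surely, \eqref{eq:ode} has a unique solution in
$C^1([0,\infty),\R^d\times\R^\ell)$ for every $\eps>0$, and \eqref{eq:sde} has a
unique solution in $C([0,\infty),\R^d)$. As $\eps\to0$, these solutions satisfy
$x_\eps\to_w X$ in $C([0,\infty),\R^d)$.
\end{thm}

\begin{assumptions}\label{ass}\leavevmode
\begin{enumerate}
\item The equation $\dot y=g(y)$ has a compact invariant set
$\Lambda\subset\R^\ell$, and its flow $\phi_t$ on $\Lambda$ preserves an ergodic
probability measure $\mu$. We write $\E$ for integration against $\mu$.
\item The maps $g:\Lambda\to\R^\ell$ and $f_0:\Lambda\to\R^d$ are locally
Lipschitz. The map $f:\R^d\times\Lambda\to\R^d$ is bounded and $L$-Lipschitz.
\item $\E f_0=0$.
\item The weak invariance principle (WIP) holds: there is a covariance matrix
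$\Sigma$ such that the processes
\[
W_\eps(t)=\eps\int_0^{t/\eps^2}f_0(\phi_\tau\eta)\,d\tau
\]
satisfy $W_\eps\to_w\sqrt\Sigma\,W$ in $C([0,T],\R^d)$ as $\eps\to0$, for every
$T>0$.
\end{enumerate}
\end{assumptions}

\begin{remark}
(a) These are the hypotheses of~\cite{MS}, where the WIP is indexed by
$n=\eps^{-2}$. Ergodicity is missing from the list there, but it is used in the
proof and is included when the theorem is recalled in \cite[Section~1]{GM}. The
theorem is false without it: if $\mu$ is uniform on $\Lambda=\{-1,1\}$,
$g=f_0=0$ and $f(x,y)=y$, then $x_\eps(t)=\xi+\eta t$ while $X\equiv\xi$. As
in~\cite{MS}, the proof needs ergodicity only to identify the time average of
$f(u,\cdot)$ with $F(u)$ for each fixed $u$.

(b) The WIP is known for Axiom~A flows, for many nonuniformly hyperbolic flows
and for the Lorenz attractor~\cite{HM,MN}.
\end{remark}

When $f$ does not depend on $y$, the solution $x_\eps$ is a continuous function
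of $W_\eps$ and the theorem is immediate; this is the case explained in the
survey~\cite{CFKMZ}. In general, the work lies in showing that the averaging
error
\begin{equation}\label{eq:Z}
Z_\eps(t)=\int_0^th(x_\eps(s),y_\eps(s))\,ds,\qquad h(x,y)=f(x,y)-F(x),
\end{equation}
tends to zero. The simplest earlier proof known to us is the one in the
corrected 2015 version of~\cite{MS}, which is repeated for maps in~\cite{GM}.
It cuts time into blocks, in the manner of Khasminskii~\cite{Kh}, freezes
$x_\eps$ on each block, and splits $Z_\eps$ into three terms. The main term is
split again according to whether $x_\eps$ stays in a large ball. Inside the
ball the frozen values are approximated by a finite net, and the probability of
leaving the ball is estimated by a second use of the WIP. Later papers treat
families of maps~\cite{KKM18} and rates of convergence~\cite{AM}. The rough path
approach~\cite{KM} allows multiplicative noise, but it requires an iterated WIP
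and moment bounds, so it does not contain Theorem~\ref{thm:main}.

Two observations remove both splittings. First, advancing the fast variable
in~\eqref{eq:Z} by $\phi_\tau$ changes $Z_\eps$ by only $O(\eps\tau)$. We may
therefore replace $h$ by its time average along the flow, which makes blocks
unnecessary. Second, the functions $h(u,\cdot)$ form a precompact family even
when $u$ ranges over all of $\R^d$. Their time averages are therefore small
uniformly in $u$, and it does not matter where $x_\eps$ goes.

Both devices are classical, and our contribution is their use in this problem.
The first is a form of Eckhaus's local average \cite{Eck},
\cite[Chapter~4]{SVM}. The second is the usual route to a uniform law of large
numbers; see Ranga Rao~\cite{RR}. A supremum of ergodic averages like $D_S$
below, taken over a ball, appears as the order function of~\cite{KKM17}.

\section{Diffusion Limit}

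The reduction of Theorem~\ref{thm:main} to $Z_\eps\to0$ is taken from~\cite{MS},
which builds on \cite[Chapter~18]{PS}; we include it in full. We use three
standard facts about convergence in distribution \cite{Bil,Whitt}. It is
preserved by continuous maps; it is unaffected by adding a term that tends to
zero in probability; and it holds in $C([0,\infty),\R^d)$ once it holds in
$C([0,T],\R^d)$ for every $T$.

For $S>0$ and $y\in\Lambda$, put
\[
D_S(y)=\sup_{u\in\R^d}\Bigl|\frac1S\int_0^Sh(u,\phi_\tau y)\,d\tau\Bigr|.
\]
This function is bounded, and it is measurable because it is a supremum of
continuous functions.

\begin{prop}\label{prop:D}
$\E D_S\to0$ as $S\to\infty$.
\end{prop}

\begin{proof}
The functions $h(u,\cdot)$, $u\in\R^d$, are uniformly bounded and $L$-Lipschitz
on the compact set $\Lambda$. Given $a>0$, the Arzel\`a--Ascoli theorem provides
$u_1,\dots,u_m$ such that every $h(u,\cdot)$ is uniformly within $a$ of some
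$h(u_i,\cdot)$. Thus
\[
D_S(y)\le a+\sum_{i=1}^m\Bigl|\frac1S\int_0^Sh(u_i,\phi_\tau y)\,d\tau\Bigr|.
\]
Since $\E h(u_i,\cdot)=0$, each summand tends to zero in $L^1(\mu)$ by the
ergodic theorem. Hence $\limsup_{S\to\infty}\E D_S\le a$ for every $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $g$ is Lipschitz on the compact invariant set $\Lambda$, the unique solution
of~\eqref{eq:fast} is $y_\eps(t)=\phi_{t/\eps^2}\eta$. The right side
of~\eqref{eq:slow} is then continuous in $t$ and globally Lipschitz in $x$, so
Picard's theorem gives a unique global $C^1$ solution. Likewise, for each
continuous path $w$, the equation
\[
v(t)=\xi+w(t)+\int_0^tF(v(s))\,ds
\]
is a globally Lipschitz ODE for $v-w$, so it has a unique continuous solution
$v=\G(w)$. In particular, $X=\G(\sqrt\Sigma\,W)$ is the unique solution
of~\eqref{eq:sde}.

Fix $T>0$ and let $\|\cdot\|$ be the supremum norm on $[0,T]$. Gronwall's
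inequality gives $\|\G(w)-\G(w')\|\le e^{LT}\|w-w'\|$, and
integrating~\eqref{eq:slow} gives
\begin{equation}\label{eq:G}
x_\eps=\G(W_\eps+Z_\eps).
\end{equation}
In view of the WIP, it is enough to prove that $\E\|Z_\eps\|\to0$.

Let $\eps\le1$ and $M=|f_0|_\infty+|f|_\infty$. Then $|\dot x_\eps|\le M/\eps$
and $|\dot Z_\eps|\le2M$, and $h$ is $2L$-Lipschitz in $x$. For $t\in[0,T]$ and
$\tau\ge0$, a shift of the integration variable by $\eps^2\tau$ yields
\[
Z_\eps(t+\eps^2\tau)-Z_\eps(\eps^2\tau)
=\int_0^th\bigl(x_\eps(s+\eps^2\tau),\phi_\tau y_\eps(s)\bigr)\,ds.
\]
The left side is within $4M\eps^2\tau$ of $Z_\eps(t)$. Replacing
$x_\eps(s+\eps^2\tau)$ by $x_\eps(s)$ changes the right side by at most
$2LTM\eps\tau$. So, with $C=4M+2LTM$,
\[
\Bigl|Z_\eps(t)-\int_0^th\bigl(x_\eps(s),\phi_\tau y_\eps(s)\bigr)\,ds\Bigr|
\le C\eps\tau.
\]
Average over $\tau\in[0,S]$ and exchange the two integrals. By definition, the
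$\tau$-average of the integrand has norm at most $D_S(y_\eps(s))$. Therefore
\begin{equation}\label{eq:key}
\|Z_\eps\|\le C\eps S+\int_0^TD_S(y_\eps(s))\,ds.
\end{equation}
Each $y_\eps(s)$ has law $\mu$, so $\E\|Z_\eps\|\le C\eps S+T\,\E D_S$. With
$S=\eps^{-1/2}$, this tends to zero by Proposition~\ref{prop:D}.
\end{proof}

\begin{remark}
Lipschitz continuity of $f$ in $y$ is not essential. Suppose that $f$ is
bounded and continuous, and $L$-Lipschitz in $x$ only. Define $D_S$ using
$h(u,\cdot)/(1+|u|)$ in place of $h(u,\cdot)$. As an element of
$C(\Lambda,\R^d)$, this function depends continuously on $u$ and tends to zero
as $|u|\to\infty$. The family is again precompact, so Proposition~\ref{prop:D}
still holds. The integral in~\eqref{eq:key} is now multiplied by
$1+\|x_\eps\|\le1+|\xi|+MT+\|W_\eps\|$, and this upper bound converges in
distribution. Hence $\|Z_\eps\|\to0$ in probability, which suffices for the
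theorem.
\end{remark}

\section{Conclusions}

Inequality~\eqref{eq:key} holds for every $\eta\in\Lambda$, its right side does
not involve the slow variable, and neither it nor Proposition~\ref{prop:D} uses
the WIP. It therefore gives a little more than Theorem~\ref{thm:main}. Assume
only items 1 and 2 of Assumptions~\ref{ass}. For each integer $S\ge1$,
Birkhoff's theorem shows that the right side of~\eqref{eq:key} converges almost
surely to $T\,\E D_S$ as $\eps\to0$. Letting $S\to\infty$, we obtain
\[
\sup_{\xi\in\R^d}\|x_\eps-\G(W_\eps)\|
\le e^{LT}\sup_{\xi\in\R^d}\|Z_\eps\|\to0\qquad\text{almost surely.}
\]
Moreover, $\G$ has the continuous inverse
$v\mapsto v-\xi-\int_0^{\,\cdot}F(v(s))\,ds$, so by~\eqref{eq:G} the convergence
$x_\eps\to_wX$ implies $W_\eps\to_w\sqrt\Sigma\,W$. Thus ergodicity alone
averages the drift, and the WIP is necessary as well as sufficient for the
diffusion limit.

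\begin{thebibliography}{99}

\bibitem{AM} M.~Antoniou and I.~Melbourne.
Rate of convergence in the weak invariance principle for deterministic systems.
\emph{Comm. Math. Phys.} \textbf{369} (2019), 1147--1165. arXiv:1806.01204.

\bibitem{Bil} P.~Billingsley.
\emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{CFKMZ} I.~Chevyrev, P.~K.~Friz, A.~Korepanov, I.~Melbourne and H.~Zhang.
Multiscale systems, homogenization, and rough paths. arXiv:1712.01343.

\bibitem{Eck} W.~Eckhaus.
New approach to the asymptotic theory of nonlinear oscillations and
wave-propagation. \emph{J. Math. Anal. Appl.} \textbf{49} (1975), 575--611.

\bibitem{GM} G.~A.~Gottwald and I.~Melbourne.
Homogenization for deterministic maps and multiplicative noise.
\emph{Proc. R. Soc. A} \textbf{469} (2013), 20130201.
Corrected version (2015): arXiv:1304.6222.

\bibitem{HM} M.~Holland and I.~Melbourne.
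Central limit theorems and invariance principles for Lorenz attractors.
\emph{J. London Math. Soc.} \textbf{76} (2007), 345--364.

\bibitem{KM} D.~Kelly and I.~Melbourne.
Deterministic homogenization for fast-slow systems with chaotic noise.
\emph{J. Funct. Anal.} \textbf{272} (2017), 4063--4102.

\bibitem{Kh} R.~Z.~Khasminskii.
On the principle of averaging the It\^o stochastic differential equations.
\emph{Kybernetika} \textbf{4} (1968), 260--279.

\bibitem{KKM17} A.~Korepanov, Z.~Kosloff and I.~Melbourne.
Averaging and rates of averaging for uniform families of deterministic
fast-slow skew product systems.
\emph{Studia Math.} \textbf{238} (2017), 59--89. arXiv:1509.06772.

\bibitem{KKM18} A.~Korepanov, Z.~Kosloff and I.~Melbourne.
Martingale-coboundary decomposition for families of dynamical systems.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35} (2018),
859--885. arXiv:1608.01853.

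\bibitem{MN} I.~Melbourne and M.~Nicol.
A vector-valued almost sure invariance principle for hyperbolic dynamical
systems. \emph{Ann. Probab.} \textbf{37} (2009), 478--505.

\bibitem{MS} I.~Melbourne and A.~M.~Stuart.
A note on diffusion limits of chaotic skew-product flows.
\emph{Nonlinearity} \textbf{24} (2011), 1361--1367.
Corrected version (2015): arXiv:1101.3087.

\bibitem{PS} G.~A.~Pavliotis and A.~M.~Stuart.
\emph{Multiscale Methods: Averaging and Homogenization}. Springer, 2008.

\bibitem{RR} R.~Ranga Rao.
Relations between weak and uniform convergence of measures with applications.
\emph{Ann. Math. Statist.} \textbf{33} (1962), 659--680.

\bibitem{SVM} J.~A.~Sanders, F.~Verhulst and J.~Murdock.
\emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. Springer, 2007.

\bibitem{Whitt} W.~Whitt.
Weak convergence of probability measures on the function space $C[0,\infty)$.
\emph{Ann. Math. Statist.} \textbf{41} (1970), 939--944.

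\end{thebibliography}
\end{document}
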